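\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wcap}{Cap}
\renewcommand{\Re}{\operatorname{Re}}

\title[Totally null sets beyond the Pick range]{Totally null sets and capacity in Hardy--Sobolev spaces beyond the Pick range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

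\begin{abstract}
For the Hardy--Sobolev spaces $\cH_s$ on the unit ball of $\mathbb C^d$ with $\frac{d-1}{2}\le s\le\frac d2$, Chalmoukis and Hartz proved that the totally null sets are the sets of capacity zero. We treat the whole range $0<s<\frac d2$. We introduce a capacity whose null sets are exactly the unions of a totally null set and a set of Hausdorff measure zero in dimension $d-2s$, and we show that it describes the exceptional sets for boundary convergence in $\cH_s$. For $0<s<\frac{d-1}{2}$, we construct a compact set that is null for every measure of finite energy but is not totally null. Finally, we characterize the totally null sets themselves by a weighted energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\bB_d$ be the open unit ball of $\mathbb C^d$, let $S$ be its boundary and let $\sigma$ be the normalized surface measure on $S$. For $s\in\mathbb R$, the Hardy--Sobolev space $\cH_s$ consists of the holomorphic functions on $\bB_d$ whose homogeneous expansion $f=\sum_n f_n$ satisfies
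\[
\|f\|_s^2=\sum_{n=0}^\infty (n+1)^{2s}\|f_n\|_{L^2(\sigma)}^2<\infty .
\]
If $a=d-2s>0$, then $\cH_s$ agrees, up to equivalence of norms, with the space $\cD_a$ whose reproducing kernel is $K_a(z,w)=(1-\ip zw)^{-a}$. The case $a=1$ is the Drury--Arveson space, and $a=d$ is the Hardy space.

A complex Borel measure $\mu$ on $S$ is \emph{$\Mult(\cH_s)$-Henkin} if $\int p_n\,d\mu\to0$ for every sequence of polynomials that is bounded in the multiplier algebra $\Mult(\cH_s)$ and tends to zero pointwise on $\bB_d$. A Borel set $E\subset S$ is \emph{$\Mult(\cH_s)$-totally null} if $|\mu|(E)=0$ for all such $\mu$. We usually omit the prefix. These notions come from the theory of the ball algebra \cite[Chapters 9 and 10]{Rudin}. They govern functional calculi and peak interpolation for multipliers; see \cite{BHM,CD,DH}.

Potential theory measures the size of a set through the \emph{energy}
\[
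\cE(\mu)=\sup\Big\{\Big|\int_S p\,d\mu\Big|^2: p\text{ a polynomial},\ \|p\|_s\le1\Big\}
\]
of the measures that it supports. For positive $\mu$, this quantity is comparable to $\sup_{r<1}\iint\Re K_a(r\zeta,\eta)\,d\mu(\zeta)\,d\mu(\eta)$; see \cite[Section 2]{CH24}.

Chalmoukis and Hartz \cite[Theorem 1.1]{CH22} proved that for $\frac{d-1}2<s\le\frac d2$, a compact set is totally null if and only if its non-isotropic Bessel capacity $C_{s,2}$ vanishes, that is, it supports no probability measure of finite energy. They also showed that this happens if and only if some $f\in\cH_s$ tends to infinity along every radius ending in the set. In \cite{CH24}, they developed a potential theory for the endpoint $s=\frac{d-1}2$. There they proved a Fatou theorem for the Drury--Arveson space, and identified the totally null sets with the sets of capacity zero for all regular unitarily invariant complete Pick spaces. For $s\le0$, the multiplier algebra is $H^\infty$, and the theorems of Henkin and Cole--Range show that the totally null sets are the common null sets of the representing measures of the origin.

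This leaves the range $0<s<\frac{d-1}2$, or $1<a<d$. Here the complete Pick property fails and $\Re K_a$ changes sign. The same range is missing from the theory of exceptional sets. Ahern and Cohn \cite{AC} showed that functions in $\cH_s$ have Kor\'anyi limits outside a set of $C_{s,2}$-capacity zero, and for $a<1$ this is sharp \cite{AC,CV}. The case $a=1$ requires a different capacity \cite{CH24}. We know of no earlier characterization of the exceptional sets for $1<a<d$.

\subsection{Main results}
From now on, $0<s<\frac d2$ and $a=d-2s$. For $\zeta\in S$, $r>0$ and $\alpha>1$, let
\begin{align*}
B(\zeta,r)&=\{\eta\in S:|1-\ip\zeta\eta|<r\},\\
\Gamma_\alpha(\zeta)&=\{z\in\bB_d:|1-\ip z\zeta|<\alpha(1-|z|)\}.
\end{align*}
A function has a \emph{Kor\'anyi limit} at $\zeta$ if it has a finite limit at $\zeta$ within each $\Gamma_\alpha(\zeta)$. A set is \emph{$a$-null} if it can be covered by balls $B(\zeta_j,r_j)$ with $\sum_j r_j^a$ arbitrarily small; equivalently, its non-isotropic Hausdorff measure of dimension $a$ is zero. A \emph{Frostman measure} is a positive measure $\mu$ with $\mu(B(\zeta,r))\le r^a$ for all $\zeta$ and $r$. We define
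\[
\gamma_s(E)=\sup\{\mu(E):\mu\text{ a Frostman measure},\ \operatorname{supp}\mu\subset E,\ \cE(\mu)\le\mu(E)\}.
\]
By scaling, $\gamma_s(E)=0$ if and only if $E$ supports no non-zero Frostman measure of finite energy. The definition is modelled on Tolsa's description of analytic capacity by growth and curvature \cite{Tolsa}. A growth condition also appears, together with a testing condition, in the description of Carleson measures for $\cH_s$ by Volberg and Wick \cite{VW}.

Our main result is the following. We write $|\cdot|$ also for the norm of $\ell^2$.

\begin{thm}\label{thm:main}
Let $0<s<\frac d2$. The following are equivalent for a Borel set $E\subset S$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\gamma_s(E)=0$.
\item $E$ is the union of a $\Mult(\cH_s)$-totally null set and an $a$-null set.
\item There is $F\in\cH_s\otimes\ell^2$ with $\lim_{r\nearrow1}|F(r\zeta)|=\infty$ for all $\zeta\in E$.
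\end{enumerate}
If $E$ is compact, then they are also equivalent to the following.
\begin{enumerate}[label=\normalfont(\roman*),resume]
\item There are $f\in\cH_s$ and $\alpha>1$ such that $f$ is unbounded in $\Gamma_\alpha(\zeta)$ for all $\zeta\in E$.
\end{enumerate}
\end{thm}

If $a\le1$, then $a$-null Borel sets are totally null, so (ii) says that $E$ is totally null. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{CH22} for $s<\frac d2$; see Remark \ref{rem:pick}. If $a>1$, then the $a$-null set cannot be omitted. Indeed, the circle $\{\lambda\zeta:|\lambda|=1\}$ is $a$-null and supports a representing measure. By the Lusin--Privalov theorem, the same circle shows that the function in (iii) cannot in general be scalar-valued.

The main step is a Fatou theorem.

\begin{thm}\label{thm:fatou}
Let $0<s<\frac d2$ and $f\in\cH_s\otimes\ell^2$. There are a $\Mult(\cH_s)$-totally null set $T$ and an $a$-null Borel set $N$ such that $f$ has a Kor\'anyi limit at every point of $S\setminus(T\cup N)$.
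\end{thm}

Together, the two theorems characterize the compact exceptional sets of $\cH_s$ for every $0<s<\frac d2$. The proof of Theorem \ref{thm:fatou} constructs multipliers directly. It takes the place of the factorization theorem for complete Pick spaces that is used in \cite{CH22,CH24}.

One would like to remove the $a$-null set from Theorem \ref{thm:main} by a better choice of capacity. Our next result shows that no capacity whose positivity is detected by measures of finite energy can achieve this.

\begin{thm}\label{thm:example}
Let $0<s<\frac{d-1}2$. There is a compact set $E\subset S$ that is not $\Mult(\cH_s)$-totally null, although $|\nu|(E)=0$ for every complex measure $\nu$ on $S$ with $\cE(\nu)<\infty$.
\end{thm}

Since representing measures have energy $1$, the results recalled above show that no such set exists for $s\le0$ or for $\frac{d-1}2\le s\le\frac d2$. Theorem \ref{thm:example} is related to Hartz's example \cite{Hartz} of a Henkin measure for the Drury--Arveson space that is not Henkin for $H^\infty$, but that measure has finite energy.

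An exact characterization becomes possible if the energy is allowed to carry a weight. Let $R=\sum_j z_j\partial_j$ be the radial derivative. For $G\in\cH_s\otimes\ell^2$, put
\[
\cE_G(\nu)=\sup\Big\{\Big|\int_S p\,d\nu\Big|^2: p\text{ a polynomial},\ |p(0)|^2+\|G\,Rp\|_{s-1}^2\le1\Big\}.
\]
The choice $G=1$ gives the usual energy, up to constants. If $s<1$, then $\|G\,Rp\|_{s-1}^2$ is comparable to the weighted Dirichlet integral $\int_{\bB_d}|Rp|^2|G|^2(1-|z|)^{1-2s}\,dV$. Let
\[
\Wcap_s(E)=\sup\{\nu(E)^2:\nu\ge0\text{ on }S,\ \cE_G(\nu)\le1\text{ for some $G$ with }\|G\|_s\le1\}.
\]

\begin{thm}\label{thm:weighted}
Let $0<s<\frac d2$. A Borel set $E\subset S$ is $\Mult(\cH_s)$-totally null if and only if $\Wcap_s(E)=0$.
\end{thm}

This result is softer than Theorem \ref{thm:main}, and $\Wcap_s$ is less explicit than $\gamma_s$. By Theorem \ref{thm:example}, however, the weights cannot be dropped when $1<a<d$.

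\subsection{An application}
Let $A(\cH_s)$ be the closure of the polynomials in $\Mult(\cH_s)$. The peak interpolation theorem \cite[Theorem 1.3]{CH22} takes the following form in the whole range.

\begin{cor}
Let $0<s<\frac d2$, let $E\subset S$ be compact with $\gamma_s(E)=0$, and let $\eps>0$. There are balls $B(\zeta_j,r_j)$ with $\sum_j r_j^a<\eps$ such that $E'=E\setminus\bigcup_jB(\zeta_j,r_j)$ has the following property. Every non-zero $g\in C(E')$ extends to a function $f\in A(\cH_s)$ with $\|f\|_{\Mult(\cH_s)}=\|g\|_\infty$ and $|f|<\|g\|_\infty$ on $\overline{\bB_d}\setminus E'$.
\end{cor}

\begin{proof}
Cover the $a$-null set in Theorem \ref{thm:main} (ii). Then $E'$ is compact and totally null, and such sets have the stated property by a theorem of Davidson and Hartz \cite[Theorem 1.4]{DH}.
\end{proof}

\section{Preliminaries}

Constants, including those implied by $\lesssim$ and $\approx$, depend only on $d$ and $s$ unless we indicate otherwise. We write $\|\cdot\|_{L^2}$ for the norm of $L^2(\sigma)$.

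\subsection{Henkin measures and multipliers}
A measure that is absolutely continuous with respect to a Henkin measure is Henkin \cite[Lemma 3.3]{BHM}. Hence a Borel set is totally null if and only if no non-zero positive Henkin measure is concentrated on it, and it suffices to test its compact subsets. Measures of finite energy are Henkin, because the sequences in the definition tend to zero weakly in $\cH_s$. If $\mu$ is Henkin and $(\varphi_n)$ is bounded in $A(\cH_s)$, then by polynomial approximation,
\begin{equation}\label{eq:henkin}
\varphi_n\to1\text{ pointwise on }\bB_d\quad\Longrightarrow\quad\int\varphi_n\,d\mu\to\mu(S).
\end{equation}

A function $\varphi$ multiplies $\cD_b$ into $\cD_c$ with norm at most $C$ if and only if $C^2K_c(z,w)-\varphi(z)\overline{\varphi(w)}K_b(z,w)$ is positive semi-definite. Multiplying by $K_{2j}$, we see that for $t\in\{s,s-1\}$ and $j\in\mathbb N$,
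\begin{equation}\label{eq:schur}
\|\varphi\|_{\Mult(\cH_{s-j},\cH_{t-j})}\lesssim_j\|\varphi\|_{\Mult(\cH_s,\cH_t)}.
\end{equation}
The operator $J=I+R$ is unitary from $\cH_t$ onto $\cH_{t-1}$.

\begin{lem}\label{lem:exp}
For each $C_1$ there is $C_2$ with the following property. If $Z$ is a polynomial with $\Re Z\ge-C_1$ on $S$ and $\|RZ\|_{\Mult(\cH_s,\cH_{s-1})}\le C_1$, then $\|e^{-Z}\|_{\Mult(\cH_s)}\le C_2$.
\end{lem}

\begin{proof}
We have $J(e^{-Z}g)=e^{-Z}(Jg-g\,RZ)$. By \eqref{eq:schur}, it follows that
\[
\|e^{-Z}\|_{\Mult(\cH_{s-j})}\lesssim_j(1+C_1)\|e^{-Z}\|_{\Mult(\cH_{s-j-1})}\qquad(j\ge0).
\]
Once $t=s-j-1\le0$, the space $\cH_t$ is the Hardy space or a weighted Bergman space, so $\|e^{-Z}\|_{\Mult(\cH_t)}\lesssim\|e^{-Z}\|_\infty\le e^{C_1}$.
\end{proof}

\subsection{A covering lemma}
The function $\varrho(z,w)=|1-\ip zw|^{1/2}$ satisfies the triangle inequality on $\overline{\bB_d}$, and $\sigma(B(\zeta,r))\approx r^d$ for $r\le2$; see \cite[Section 5.1]{Rudin}. We will also use that
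\begin{equation}\label{eq:basic}
|1-tx|\ge\tfrac12|1-x|\qquad(0\le t\le1,\ |x|\le1).
\end{equation}
The following lemma is a standard comparison of weighted and unweighted Hausdorff content.

\begin{lem}\label{lem:cover}
Let $h=\sum_jc_j1_{B(\zeta_j,r_j)}$ with $c_j\ge0$. Then $\{h>1\}$ can be covered by balls whose radii $r'_i$ satisfy $\sum_i(r_i')^a\lesssim\sum_jc_jr_j^a$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.2]{HK}, there are $\delta\in(0,1)$ and nested partitions of $S$, indexed by $k\ge0$, such that each cell $Q$ of the $k$-th partition contains, and is contained in, a ball of radius comparable to $r_Q=\delta^k$. A ball meets boundedly many cells of comparable size. Hence $h\le\sum_Qc_Q1_Q$ with $\sum_Qc_Qr_Q^a\lesssim\sum_jc_jr_j^a$. Let $b_Q$ be the sum of the coefficients of the strict ancestors of $Q$. For $0<u<1$, the cells with $b_Q\le u<b_Q+c_Q$ cover $\{h>1\}$. The sum of $r_Q^a$ over these cells has integral at most $\sum_Qc_Qr_Q^a$ with respect to $u$, so some $u$ gives the desired cover.
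\end{proof}

\subsection{Littlewood--Paley estimates}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For $f=\sum_nf_n$, let
\[
P_kf=\sum_n\chi(2^{-k}n)f_n\quad(k\ge0),\qquad \Delta_k=P_k-P_{k-1}\quad(k\ge1).
\]
The polynomial $\Delta_kf$ only has terms with degree in $[2^{k-1},2^{k+1}]$, and $\sum_{k}4^{ks}\|\Delta_kf\|_{L^2}^2\lesssim\|f\|_s^2$.

Fix also a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $[\frac12,2]$ and is supported in $[\frac14,4]$. Define
\[
\ell_k(x)=\sum_n\theta(2^{-k}n)\binom{n+d-1}{d-1}x^n,\qquad L_ku(z)=\int_S\ell_k(\ip z\eta)u(\eta)\,d\sigma(\eta).
\]
Thus $L_k$ is the Szeg\H o projection, followed by multiplication of the term of degree $n$ by $\theta(2^{-k}n)$. In particular, $L_k\Delta_k=\Delta_k$. The coefficients of $(1-x)^M\ell_k(x)$ are $M$-th differences of those of $\ell_k$. They are therefore $O(2^{k(d-1-M)})$, and $O(2^k)$ of them are non-zero. Arguing in the same way for $\ell_k'$, we obtain for every $M$
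\begin{equation}\label{eq:kernel}
|\ell_k(x)|+2^{-k}|\ell_k'(x)|\lesssim_M2^{kd}(1+2^k|1-x|)^{-M}\qquad(|x|\le1).
\end{equation}

Put $\kappa=2d+1$ and $D_k(z,w)=1+2^{k/2}\varrho(z,w)$. Then
\begin{equation}\label{eq:D}
D_k(z,w)\le D_k(z,z')D_k(z',w),\qquad 2^{kd}\int_SD_k(z,\eta)^{-\kappa}\,d\sigma(\eta)\lesssim1
\end{equation}
for all $z,z',w\in\overline{\bB_d}$. Given $F\in\cH_s\otimes\ell^2$, we write $p_k=\Delta_kF$ and
\[
q_k(\zeta)=q_k^F(\zeta)=2^{kd}\int_S\sum_{j>k}|p_j(\eta)|^2\,D_k(\zeta,\eta)^{-\kappa}\,d\sigma(\eta)\qquad(k\ge0,\ \zeta\in S).
\]

\begin{lem}\label{lem:q}
Let $\zeta,\eta\in S$, $z\in\overline{\bB_d}$, $k\ge0$ and $D=D_k(z,\zeta)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $q_k(\eta)\le D_k(\zeta,\eta)^\kappa q_k(\zeta)$ and $q_{k+1}\le2^dq_k$.
\item $|p_{k+1}(z)|\lesssim D^{\kappa/2}(1+2^k(1-|z|))^{-\kappa}q_k(\zeta)^{1/2}$.
\item $|p_{k+1}(z)-p_{k+1}(\zeta)|\lesssim(D-1)D^{\kappa/2}q_k(\zeta)^{1/2}$.
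\item $\sum_k4^{ks}\int q_k\,d\sigma\le C_0\|F\|_s^2$ for a constant $C_0$.
\item The set where $\sum_kq_k=\infty$ is $a$-null.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:D} and $D_{k+1}\ge D_k$. By \eqref{eq:kernel},
\[
|\ell_{k+1}(\ip z\eta)|\lesssim2^{kd}(1+2^k(1-|z|))^{-\kappa}D_k(z,\eta)^{-\kappa}.
\]
Since $p_{k+1}=L_{k+1}p_{k+1}$, the Cauchy--Schwarz inequality and \eqref{eq:D} give (b).

If $D\ge2$, then (c) follows from (b). Let $D\le2$. From $|z-\zeta|^2\le2\varrho(z,\zeta)^2$ we get
\[
|\ip{z-\zeta}\eta|\le2\varrho(z,\zeta)\varrho(\zeta,\eta)+\varrho(z,\zeta)^2\le2^{1-k}(D-1)D_k(\zeta,\eta).
\]
Every $z'$ on the segment from $\zeta$ to $z$ satisfies $D_k(z',\zeta)\le2$, and hence $D_k(z',\eta)\ge D_k(\zeta,\eta)/2$. The bound for $\ell_{k+1}'$ now yields
\[
|\ell_{k+1}(\ip z\eta)-\ell_{k+1}(\ip\zeta\eta)|\lesssim(D-1)2^{kd}D_k(\zeta,\eta)^{-\kappa},
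\]
and (c) follows from the Cauchy--Schwarz inequality.

Part (d) holds because $\int q_k\,d\sigma\lesssim\sum_{j>k}\|p_j\|_{L^2}^2$ and $s>0$. For (e), cover $S$ by balls $B_{k,i}$ of radius $2^{-k}$, with bounded overlap for each $k$, and let $c_{k,i}=\sup_{B_{k,i}}q_k$. By (a), $c_{k,i}\lesssim2^{kd}\int_{B_{k,i}}q_k\,d\sigma$, so $\sum_{k,i}c_{k,i}2^{-ka}<\infty$ by (d). Now apply Lemma \ref{lem:cover} to $t^{-1}\sum c_{k,i}1_{B_{k,i}}$ and let $t\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:fatou}}

We first enlarge the given function to a function $F$ for which, roughly speaking, the gradient of $\log(1+|F|^2)$ satisfies a Carleson condition. The argument is a fixed point variant of Lewis's change of density \cite{Lewis}.

\begin{lem}\label{lem:density}
Let $f\in\cH_s\otimes\ell^2$ with $\|f\|_s\le1$. There is $G\in\cH_s\otimes\ell^2$ with $\|G\|_s\le1$ such that $F=(f,G)$ satisfies
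\begin{equation}\label{eq:carleson}
\sum_{k\ge0}4^{ks}\int_S\frac{q_k^F\,|P_kg|^2}{1+|P_kF|^2}\,d\sigma\le2C_0\|g\|_s^2
\end{equation}
for all scalar polynomials $g$.
\end{lem}

\begin{proof}
To $G=(g_i)$ we associate the positive operator $A=\sum_i\ip{\cdot}{g_i}g_i$ on $\cH_s$, whose trace is $\|G\|_s^2$. Every positive trace class operator arises in this way, and $\sum_i|\ip{g_i}v|^2=\ip{Av}v$. Hence $|P_kG(\zeta)|^2$, $|\Delta_kG(\zeta)|^2$ and $q_k^G(\zeta)$ depend only on $A$, and they do so linearly.

Let $\mathcal P_n\subset\cH_s$ be the space of polynomials of degree at most $n$, and let $\mathcal K_n$ be the compact convex set of positive operators on $\mathcal P_n$ of trace at most $1$. For $A\in\mathcal K_n$, let $\Phi(A)$ be the positive operator on $\mathcal P_n$ whose quadratic form is the left-hand side of \eqref{eq:carleson}. By Lemma \ref{lem:q} (d) and dominated convergence, $\Phi$ is well defined and continuous.

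Let $\pi$ be the nearest point projection onto $\mathcal K_n$ for the Hilbert--Schmidt norm. By Brouwer's theorem, the map $A\mapsto\pi(A+\Phi(A))$ has a fixed point $A_n$. This means that $\tr(\Phi(A_n)A)\le\tr(\Phi(A_n)A_n)$ for all $A\in\mathcal K_n$. Let $G_n$ correspond to $A_n$. Taking $A$ of rank one, we find for each unit vector $g\in\mathcal P_n$ that
\[
\ip{\Phi(A_n)g}g\le\tr(\Phi(A_n)A_n)=\sum_k4^{ks}\int_S\frac{q_k^{(f,G_n)}|P_kG_n|^2}{1+|P_kf|^2+|P_kG_n|^2}\,d\sigma\le2C_0.
\]

Extend $A_n$ by zero to $\cH_s$. A subsequence converges in the weak operator topology to a positive operator of trace at most $1$; let $G$ correspond to it. Along this subsequence, $|P_kG_n|^2\to|P_kG|^2$ and $|\Delta_kG_n|^2\to|\Delta_kG|^2$ pointwise. Two applications of Fatou's lemma give first $q_k^G\le\liminf_n q_k^{G_n}$ and then \eqref{eq:carleson}.
\end{proof}

Fix $F$ as in Lemma \ref{lem:density}. On $S$, we define for $k\ge0$
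\begin{gather*}
F_k=\sum_{j=1}^kp_j,\qquad \Sigma_k=1+\sum_{j=0}^kq_j,\qquad \Sigma=\sup_k\Sigma_k,\\
X_k=\Sigma_k+|F_k|^2,\qquad X_k^*=\max_{j\le k}X_j .
\end{gather*}
For $0<\eps\le\frac12$, let $\omega_\eps(x)=1-x^{-\eps}(1+\eps\log x)$. This function increases from $0$ to $1$ on $[1,\infty)$.

The next proposition is the heart of the proof. We think of $(F_k)$ as a martingale, form a martingale transform, and project its terms onto holomorphic functions. The pathwise inequality \eqref{eq:path} below is of the kind associated with Az\'ema--Yor martingales; compare \cite{ABPST}.

\begin{prop}\label{prop:Z}
For $0<\eps\le\frac12$ and $n\ge1$, there is a polynomial $Z=Z_{n,\eps}$ with $Z(0)=0$ such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\Re Z\ge\omega_\eps(X_n^*)-C(1-\Sigma^{-\eps})$ on $S$, and
\item $\|RZ\|_{\Mult(\cH_s,\cH_{s-1})}\le C\eps$.
\end{enumerate}
Here $\infty^{-\eps}=0$, and $C$ depends only on $d$ and $s$.
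\end{prop}

\begin{proof}
Define
\[
b_k=2\eps(X_k^*)^{-\eps}\frac{F_k}{X_k},\qquad u_k=\ip{p_{k+1}}{b_k}_{\ell^2},\qquad Z=\sum_{k=0}^{n-1}L_{k+1}u_k.
\]
Put $Q_k=\sum_{i\le k}2^{(i-k)/2}q_i$, so that $q_k\le Q_k\le X_k$. All error terms will be controlled by $e_k=\eps(X_k^*)^{-\eps}Q_k/X_k$. Since $X_k^*\ge X_k\ge\Sigma_k$ and $\Sigma_k$ increases with $k$,
\begin{equation}\label{eq:errors}
\sum_ke_k\le\sum_k\eps Q_k\Sigma_k^{-1-\eps}\lesssim\sum_i\eps q_i\Sigma_i^{-1-\eps}\le\int_1^\Sigma\eps t^{-1-\eps}\,dt=1-\Sigma^{-\eps}.
\end{equation}

\emph{Step 1: a lower bound for $\sum\Re u_k$.} Let
\[
U_k=1-(X_k^*)^{-\eps}\big(1+\eps\log(X_k^*/X_k)\big).
\]
Then
\begin{equation}\label{eq:path}
U_{k+1}-U_k\le\eps(X_k^*)^{-\eps}\log(X_{k+1}/X_k).
\end{equation}
Indeed, equality holds if $X_{k+1}\le X_k^*$. Otherwise, \eqref{eq:path} is the inequality $1-t^{-\eps}\le\eps\log t$ for $t=X_{k+1}/X_k^*$. By Lemma \ref{lem:q} (a) and (b),
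\[
X_{k+1}-X_k=2\Re\ip{p_{k+1}}{F_k}+|p_{k+1}|^2+q_{k+1}\le2\Re\ip{p_{k+1}}{F_k}+Cq_k.
\]
Using $\log t\le t-1$, we obtain $U_{k+1}-U_k\le\Re u_k+Ce_k$. Moreover, $U_n\ge\omega_\eps(X_n^*)$ and $U_0=1-\Sigma_0^{-\eps}\le1-\Sigma^{-\eps}$. Hence by \eqref{eq:errors},
\begin{equation}\label{eq:step1}
\sum_{k<n}\Re u_k\ge\omega_\eps(X_n^*)-C(1-\Sigma^{-\eps}).
\end{equation}

\emph{Step 2: the oscillation of $b_k$.} Fix $k$ and $\zeta,\eta\in S$, and let $D=D_k(\zeta,\eta)$. For $i\le k$, we have $D_i(\zeta,\eta)-1\le2^{(i-k)/2}D$. So Lemma \ref{lem:q} (a) and (c) give
\[
|p_{i+1}(\eta)-p_{i+1}(\zeta)|+|q_i(\eta)^{1/2}-q_i(\zeta)^{1/2}|\lesssim2^{(i-k)/2}D^\kappa q_i(\zeta)^{1/2}.
\]
Consider the vectors $Y_j=(1,F_j,q_0^{1/2},\dots,q_j^{1/2})$, for which $|Y_j|^2=X_j$. Summing over $i$ and using the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{eq:osc}
|Y_j(\eta)-Y_j(\zeta)|\lesssim D^\kappa Q_k(\zeta)^{1/2}\qquad(j\le k).
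\end{equation}
The same bound then holds for the differences of $x=X_k^{1/2}$ and of $x^*=(X_k^*)^{1/2}$. Since $Q_k^{1/2}\le x\le x^*$ and the roles of $\zeta$ and $\eta$ can be exchanged,
\begin{equation}\label{eq:compare}
D^{-\kappa}\lesssim\frac{x(\eta)}{x(\zeta)}\lesssim D^\kappa,\qquad D^{-\kappa}\lesssim\frac{x^*(\eta)}{x^*(\zeta)}\lesssim D^\kappa.
\end{equation}
Now $F_k/X_k$ is a component of $Y_k/|Y_k|^2$, and
\[
\bigg|\frac{Y}{|Y|^2}-\frac{Y'}{|Y'|^2}\bigg|=\frac{|Y-Y'|}{|Y|\,|Y'|}
\]
for non-zero vectors $Y,Y'$. Together with the mean value theorem for $t^{-2\eps}$, the estimates \eqref{eq:osc} and \eqref{eq:compare} therefore give
\begin{align*}
\Big|\frac{F_k}{X_k}(\eta)-\frac{F_k}{X_k}(\zeta)\Big|&\lesssim D^{2\kappa}\frac{Q_k(\zeta)^{1/2}}{x(\zeta)^2},\\
|x^*(\eta)^{-2\eps}-x^*(\zeta)^{-2\eps}|&\lesssim D^{3\kappa}x^*(\zeta)^{-2\eps}\frac{Q_k(\zeta)^{1/2}}{x(\zeta)}.
\end{align*}
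As $|F_k(\eta)|/X_k(\eta)\le1/x(\eta)\lesssim D^\kappa/x(\zeta)$, we conclude that
\begin{equation}\label{eq:b}
|b_k(\eta)-b_k(\zeta)|\lesssim\eps D^{4\kappa}X_k^*(\zeta)^{-\eps}\,\frac{Q_k(\zeta)^{1/2}}{X_k(\zeta)}.
\end{equation}

\emph{Step 3: proof of (a).} Since $L_{k+1}p_{k+1}=p_{k+1}$,
\[
L_{k+1}u_k(\zeta)-u_k(\zeta)=\int_S\ell_{k+1}(\ip\zeta\eta)\,\ip{p_{k+1}(\eta)}{b_k(\eta)-b_k(\zeta)}\,d\sigma(\eta).
\]
We use Lemma \ref{lem:q} (b) and \eqref{eq:b}, and absorb the powers of $D$ by taking $M$ large in \eqref{eq:kernel}. This gives $|L_{k+1}u_k-u_k|\lesssim e_k$ on $S$. Thus (a) follows from \eqref{eq:errors} and \eqref{eq:step1}.

\emph{Step 4: proof of (b).} Let $v_k=RL_{k+1}u_k$ for $k<n$, and $v_k=0$ otherwise. By Lemma \ref{lem:q} (b) and \eqref{eq:compare}, we have $|u_k(\eta)|\lesssim\eps D^{2\kappa}(q_k(\zeta)/X_k(\zeta))^{1/2}$. So \eqref{eq:kernel} shows that on $S$,
\[
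|v_k|\lesssim\eps2^k(q_k/X_k)^{1/2}\le\eps2^k.
\]
For a polynomial $g$, write
\[
g\,RZ=\sum_{k\ge0}v_k\,P_kg+\sum_{l\ge1}\Big(\sum_{k<l}v_k\Big)\Delta_lg .
\]
In each of the two sums, the summand with index $m$ only has terms with degree in $[2^{m-1},2^{m+4}]$. Therefore
\[
\|g\,RZ\|_{s-1}^2\lesssim\eps^2\sum_k4^{ks}\int_S\frac{q_k}{X_k}|P_kg|^2\,d\sigma+\eps^2\sum_l4^{ls}\|\Delta_lg\|_{L^2}^2.
\]
Since $P_kF=P_0F+F_k$ and $|P_0F|\lesssim1$, we have $1+|P_kF|^2\lesssim X_k$. Now \eqref{eq:carleson} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fatou}]
We first show that each $f\in\cH_s\otimes\ell^2$ is bounded in all Kor\'anyi regions at the points outside a set of the form $T\cup N$. We may assume that $\|f\|_s\le1$. Choose $F$ as in Lemma \ref{lem:density}, and define the Borel sets
\[
N=\{\Sigma=\infty\},\qquad T=\Big\{\Sigma<\infty,\ \sup_k|F_k|=\infty\Big\}.
\]
The set $N$ is $a$-null by Lemma \ref{lem:q} (e).

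Let $\mu$ be a positive Henkin measure concentrated on $T$. By Proposition \ref{prop:Z} and Lemma \ref{lem:exp}, the functions $\varphi_{n,\eps}=\exp(-Z_{n,\eps})$ form a bounded subset of $A(\cH_s)$. On $T$, we have $\omega_\eps(X_n^*)\to1$ as $n\to\infty$, so
\[
\limsup_{n\to\infty}\int|\varphi_{n,\eps}|\,d\mu\le\int\exp\big(-1+C(1-\Sigma^{-\eps})\big)\,d\mu.
\]
The right-hand side tends to $\mu(S)/e$ as $\eps\to0$. Hence there are $\eps_i\to0$ and $n_i$ with $\limsup_i\int|\varphi_{n_i,\eps_i}|\,d\mu\le\mu(S)/e$. On the other hand, $Z_{n,\eps}(0)=0$ and $\|RZ_{n,\eps}\|_{s-1}\le C\eps$, so $\varphi_{n_i,\eps_i}\to1$ pointwise on $\bB_d$. By \eqref{eq:henkin}, $\mu(S)\le\mu(S)/e$, and thus $\mu=0$. This shows that $T$ is totally null.

Let $\zeta\notin T\cup N$ and $z\in\Gamma_\alpha(\zeta)$. Choose $k\ge0$ with $2^{-k-1}<1-|z|\le2^{-k}$. Then $D_j(z,\zeta)-1\lesssim_\alpha2^{(j-k)/2}$ for all $j$. Using Lemma \ref{lem:q} (c) for $j<k$ and Lemma \ref{lem:q} (b) for $j\ge k$, we obtain
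\[
|F(z)-P_0F(z)-F_k(\zeta)|\lesssim_\alpha\sum_j2^{-|j-k|/2}q_j(\zeta)^{1/2}\lesssim\Sigma(\zeta)^{1/2}.
\]
So $F$, and hence $f$, is bounded in $\Gamma_\alpha(\zeta)$.

To obtain limits, choose $\ell^2$-valued polynomials $h_i$ with $\|f-h_i\|_s\le4^{-i}$, and apply what we have proved to $(2^i(f-h_i))_{i\ge1}$. If this function is bounded in $\Gamma_\alpha(\zeta)$, then $h_i\to f$ uniformly there. Hence $f$ has a limit at $\zeta$ within $\Gamma_\alpha(\zeta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:fatou} shows that each of (iii) and (iv) implies (ii). Also, (ii) implies (i), since a Frostman measure of finite energy is Henkin and vanishes on $a$-null sets. It remains to deduce (iii) and (iv) from (i). Both deductions start from the following dual formulation.

\begin{lem}\label{lem:dual}
Let $E$ be compact with $\gamma_s(E)=0$, and let $\delta>0$. There are a polynomial $p$ and a finite sum $h=\sum_jc_j1_{B(\zeta_j,r_j)}$ with $c_j\ge0$ such that $\|p\|_s\le\delta$, $\sum_jc_jr_j^a\le\delta$, and $\Re p+h>1$ in a neighborhood of $E$.
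\end{lem}

\begin{proof}
Consider the convex subset of $C(E,\mathbb R)$ formed by the functions $\Re p+\sum_jc_j\chi_j$, where $p,c_j,r_j$ satisfy the two bounds and $\chi_j$ is continuous with $0\le\chi_j\le1_{B(\zeta_j,r_j)}$. Suppose that it does not meet the open convex set $\{u:u>1\}$. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $E$ for which all of these functions have integral at most $1$. Then $\cE(\mu)\le\delta^{-2}$ and $\delta\mu$ is a Frostman measure, which contradicts $\gamma_s(E)=0$.
\end{proof}

\subsection{Vector-valued functions}
Call $X\subset S$ \emph{polar} if there are $h_i\in\cH_s\cap C(\overline{\bB_d})$ with $\sum_i\|h_i\|_s^2<\infty$ and $\sum_i|h_i|^2=\infty$ on $X$. By Fatou's lemma, $F=(h_i)$ then satisfies (iii) on $X$. Countable unions of polar sets are polar. Moreover, $a$-null sets are polar: for $r\le\frac12$, the function $r^aK_a(\cdot,(1-r)\xi)$ has squared norm $\approx r^a$ and has modulus at least $2^{-a}$ on $B(\xi,r)$. We write q.e.\ for ``outside a polar set''.

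Given $f\in\cH_s$, choose polynomials $h_i$ with $\|f-h_i\|_s\lesssim4^{-i}$. Then $\sum_i4^i|h_{i+1}-h_i|^2<\infty$ q.e., so $(h_i)$ converges q.e.\ on $S$ to a function $f^*$. Up to polar sets, $f^*$ is independent of the choice of $(h_i)$ and depends linearly on $f$. We also have
\begin{equation}\label{eq:qe}
\|f_n\|_s\le4^{-n}\text{ for all }n\quad\Longrightarrow\quad f_n^*\to0\text{ q.e.}
\end{equation}
To see this, choose polynomials $h_{n,i}$ with $h_{n,0}=0$ and $\|f_n-h_{n,i}\|_s\le4^{-n-i}$, and note that $\sum_{n,i}4^{n+i}|h_{n,i+1}-h_{n,i}|^2<\infty$ q.e.

\begin{prop}
Every Borel set $E$ with $\gamma_s(E)=0$ is polar. In particular, {\normalfont(i)} implies {\normalfont(iii)}.
\end{prop}

\begin{proof}
For a Borel function $\lambda:S\to[0,\infty]$, let $[\lambda]$ be the supremum of $\int\lambda\,d\mu$ over all Frostman measures $\mu$. For $X\subset S$, let
\[
c(X)=\inf\{\|f\|_s+[\lambda]:\Re f^*+\lambda\ge1\text{ q.e.\ on }X\}.
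\]
This is a monotone set function, bounded by $1$.

We claim that $c(X)=\lim_nc(X_n)$ if $X_n$ increases to $X$. Choose pairs $(f_n,\lambda_n)$ for $X_n$ with $\|f_n\|_s+[\lambda_n]\le c(X_n)+\frac1n$. After passing to a subsequence, $\|f_n\|_s$ and $[\lambda_n]$ converge, and $f_n\to f$ weakly. By Mazur's theorem, there are convex combinations $f_n'$ of $\{f_m:m\ge n\}$ with $\|f_n'-f\|_s\le4^{-n}$. Let $\lambda_n'$ be the same combinations of the $\lambda_m$, and let $\lambda=\liminf_n\lambda_n'$. By \eqref{eq:qe}, $\Re f^*+\lambda\ge1$ q.e.\ on $X$. By Fatou's lemma, $\|f\|_s+[\lambda]\le\lim_nc(X_n)$. This proves the claim.

We now run Choquet's capacitability argument. Suppose that $c(E)>t>0$, and write $E=\psi(\mathbb N^{\mathbb N})$ with $\psi$ continuous. By the claim, we can choose $n_1,n_2,\dots$ successively so that the sets $A_k=\{x:x_i\le n_i\text{ for }i\le k\}$ satisfy $c(\psi(A_k))>t$. The set $E_0=\psi(\bigcap_kA_k)\subset E$ is compact, and each of its neighborhoods contains some $\psi(A_k)$. But Lemma \ref{lem:dual} provides a neighborhood $V$ of $E_0$ with $c(V)\le t$. This contradiction shows that $c(E)=0$.

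Choose pairs $(f_n,\lambda_n)$ for $E$ with $\|f_n\|_s+[\lambda_n]\le4^{-n}$. By \eqref{eq:qe}, $E$ is contained, up to a polar set, in the Borel set $\{\liminf_n\lambda_n\ge1\}$, which is null for every Frostman measure. Frostman's lemma for Borel subsets of compact metric spaces (see \cite{Howroyd} and \cite[Theorem 8.17]{Mattila}) says that such a set is $a$-null. Hence $E$ is polar.
\end{proof}

\subsection{Scalar-valued functions}
We need a variant of Ball's complex plank theorem \cite{Ball}. The idea of maximizing a weighted product of moduli is taken from Ball's proof and its simplification by Ortega-Moreno \cite{OM}.

\begin{lem}\label{lem:plank}
Let $p$ be a vector in a complex Hilbert space, let $(v_j)$ be a sequence of unit vectors, and let $t_j>0$ with $\sum_jt_j^2<\infty$. There is a vector $g$ with $\|g\|\le\|p\|+(\sum_jt_j^2)^{1/2}$ such that for all $j$ and all vectors $y$,
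\[
|\ip{p+g}{v_j}|\ge t_j/2\qquad\text{and}\qquad|\ip gy|\le2\sum_it_i|\ip{v_i}y|.
\]
\end{lem}

\begin{proof}
By weak compactness, it suffices to treat finite sequences. Let $f=p+g$ maximize
\[
\Psi(f)=\sum_jt_j^2\log|\ip f{v_j}|^2-\|f-p\|^2
\]
over the span of $p$ and the $v_j$, and put $\alpha_j=\ip f{v_j}\ne0$. Since the derivative of $\Psi$ vanishes at $f$, we have $g=\sum_jt_j^2v_j/\overline{\alpha_j}$. Hence $\ip{p+g}g=\sum_jt_j^2$, which gives the bound for $\|g\|$.

Next, average the inequality $\Psi(f+t_je^{i\vartheta}v_j)\le\Psi(f)$ over $\vartheta$. By subharmonicity, none of the logarithmic terms decreases, and the $j$-th one becomes at least $t_j^2\log t_j^2$. The term $\|f-p\|^2$ increases by $t_j^2$. Thus $\log(t_j^2/|\alpha_j|^2)\le1$, so $|\alpha_j|\ge t_j/2$. The last assertion follows from the formula for $g$.
\end{proof}

Write $M_\alpha f(\zeta)=\sup_{\Gamma_\alpha(\zeta)}|f|$. To make $M_\alpha f$ large on $E$, we correct the polynomial in Lemma \ref{lem:dual} on the exceptional balls. The tails of the correction may cancel the polynomial elsewhere. We cover the set where this can happen by a second family of balls, correct there with faster decaying functions, and so on.

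\begin{prop}\label{prop:scalar}
There is $\alpha>1$ such that for every compact $E$ with $\gamma_s(E)=0$, there are $f\in\cH_s$ of arbitrarily small norm with $M_\alpha f\ge1$ on $E$.
\end{prop}

\begin{proof}
We use the inner product of $\cD_a$. For $\xi\in S$, $0<r\le\frac12$ and $n\ge1$, put $w=(1-r)\xi$ and
\[
e(z)=\binom{a+n-1}{n}\frac{r^n\ip z\xi^n}{(1-\ip zw)^{a+n}},\quad\text{so that}\quad\ip fe=\frac{r^n}{n!}\,\frac{d^n}{dx^n}f(x\xi)\Big|_{x=1-r}.
\]
Let $v=e/\|e\|$ and $t=2^{n+1}/\|e\|$. We have
\[
\|e\|\ge|e(w)|(1-|w|^2)^{a/2}\gtrsim n^{a-1}4^{-n}r^{-a/2}.
\]
Together with \eqref{eq:basic}, this shows that there is a constant $C\ge1$ with
\begin{equation}\label{eq:atoms}
t^2\le C^nr^a,\qquad 2t\,|v(u\zeta)|\le C^n\Big(\frac r{|1-\ip\zeta\xi|}\Big)^{a+n}\quad(\zeta\in S,\ 0\le u<1).
\end{equation}
If $|\ip fv|\ge t/2$, then $|\ip fe|\ge2^n$. By Cauchy's estimate, $|f(x\xi)|\ge1$ for some $x$ with $|x-(1-r)|=r/2$. For $\beta\ge1$ and $\zeta\in B(\xi,\beta r)$, the point $x\xi$ lies in $\Gamma_{2\beta+3}(\zeta)$. Thus
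\begin{equation}\label{eq:witness}
|\ip fv|\ge t/2\quad\Longrightarrow\quad M_{2\beta+3}f\ge1\text{ on }B(\xi,\beta r).
\end{equation}

Let $\delta>0$ be small. By Lemmas \ref{lem:dual} and \ref{lem:cover}, there are a polynomial $p$ with $\|p\|\lesssim\delta$ and a family of balls $\cB_1$ such that $\Re p>2$ on $E\setminus\bigcup\cB_1$ and $m_1\lesssim\delta$. Here and below, $m_n=\sum_{B(\xi,r)\in\cB_n}r^a$. Given $\cB_n$, let
\[
\tau_n=C^n\sum_{B(\xi,r)\in\cB_n}\ \sum_{i\ge0}(2^i\beta)^{-a-n}\,1_{B(\xi,2^{i+1}\beta r)}.
\]
By Lemma \ref{lem:cover}, the set $\{\tau_n>2^{-n}\}$ is covered by a family $\cB_{n+1}$ with $m_{n+1}\le(C'/\beta)^nm_n$, where $C'\ge1$ is independent of $n$ and $\beta$. Fix $\beta=2CC'$ and $\alpha=2\beta+3$. Then $m_{n+1}\le(2C)^{-n}m_1$. In particular, all radii are at most $\frac12$ if $\delta$ is small.

To each $n$ and each $B(\xi,r)\in\cB_n$, associate the pair $(v,t)$ defined above. By \eqref{eq:atoms}, $\sum t^2\le\sum_nC^nm_n\lesssim\delta$. Let $g$ be given by Lemma \ref{lem:plank}, and let $f=p+g$. Then $\|f\|\lesssim\delta^{1/2}$.

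Let $\zeta\in E$. If $\zeta$ lies in one of the enlarged balls $B(\xi,\beta r)$, then $M_\alpha f(\zeta)\ge1$ by \eqref{eq:witness}. Otherwise, $\zeta$ lies in no ball of any $\cB_n$, so $\Re p(\zeta)>2$ and $\tau_n(\zeta)\le2^{-n}$ for all $n$. Lemma \ref{lem:plank} with $y=K_a(\cdot,u\zeta)$ and \eqref{eq:atoms} give $|g(u\zeta)|\le\sum_n\tau_n(\zeta)\le1$ for $0\le u<1$. Letting $u\nearrow1$, we again find that $M_\alpha f(\zeta)\ge1$.
\end{proof}

\begin{proof}[Proof of {\normalfont(i)} $\Rightarrow$ {\normalfont(iv)}]
Let $O_m=\{f\in\cH_s:M_\alpha f>m\text{ on }E\}$. This set is open: by compactness of $E$, its defining condition is witnessed by finitely many points of $\bB_d$. It is also dense, because it contains $h+(m+1+\|h\|_\infty)f$ for every polynomial $h$ and every $f$ as in Proposition \ref{prop:scalar}. By Baire's theorem, $\bigcap_mO_m$ is not empty. This completes the proof of Theorem \ref{thm:main}.
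\end{proof}

\begin{rem}\label{rem:pick}
Let $a\le1$. Since $\cD_a$ is a complete Pick space, $K_a(\cdot,w)=(1-\psi_w)^{-1}$ for a multiplier $\psi_w$ of $\cD_a$ of norm less than $1$; see \cite{AM}. So multiplication by $K_a(\cdot,w)$ has positive real part. Cover a compact $a$-null set $E$ by finitely many small balls $B(\xi_j,r_j)$, and let $Z=\sum_jr_j^aK_a(\cdot,(1-r_j)\xi_j)$. Then $e^{-Z}$ is a contractive multiplier of $\cD_a$, and $\Re Z\ge\frac14$ on $E$. Moreover, $Z\to0$ pointwise on $\bB_d$ as $\sum_jr_j^a\to0$. By \eqref{eq:henkin}, $E$ is totally null. Hence condition (ii) of Theorem \ref{thm:main} simply says that the set is totally null.

If $a<1$, then a compact set of positive $C_{s,2}$-capacity supports a non-zero positive measure whose potential with respect to $|K_a|$ is bounded \cite[Section 3]{CH22}. A multiple of this measure is a Frostman measure of finite energy. So $\gamma_s$ and $C_{s,2}$ vanish on the same compact sets, and we recover \cite[Theorem 1.1]{CH22} for $s<\frac d2$.
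\end{rem}

\section{Proof of Theorem \ref{thm:example}}

In this section, $0<2s<d-1$. For a measure $\mu$, let $\|\mu\|_*$ be the supremum of $|\int\varphi\,d\mu|$ over all polynomials $\varphi$ with $\|\varphi\|_{\Mult(\cH_s)}\le1$. It is immediate from the definition that a $\|\cdot\|_*$-limit of Henkin measures is Henkin. By a \emph{density} we mean a polynomial in $z$ and $\overline z$ that is non-negative on $S$. If $h$ is a density, then $h\sigma$ has finite energy and is therefore Henkin.

By a theorem of Ryll and Wojtaszczyk \cite{RW}, there is $c_d>0$ such that in every degree there is a homogeneous polynomial $W$ with $\|W\|_\infty\le1$ and $\|W\|_{L^2}^2\ge c_d$. Averaging over the unitary group shows that, given a positive measure $\lambda$ on $S$, we can rotate $W$ so that $\int|W|^2\,d\lambda\ge c_d\lambda(S)$.

\begin{lem}\label{lem:step}
There is $c>0$ with the following property. Let $h$ be a density with $\int h\,d\sigma\ge\frac12$, and let $0<\eps\le\frac14$. Then there are a density $h'$ and a homogeneous polynomial $f$ of degree at least $1/\eps$ such that
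\[
\|f\|_\infty\le1,\qquad\|f\|_s\le\eps,\qquad\|h'\sigma-h\sigma\|_*\le\eps,\qquad\int fh'\,d\sigma\ge c.
\]
\end{lem}

\begin{proof}
Let $m_0$ be the total degree of $h$. Call a probability measure $\tau$ on $S$ \emph{circular} if it is invariant under $\zeta\mapsto e^{it}\zeta$. In this case, $h\tau$ annihilates all homogeneous polynomials of degree greater than $m_0$. Hence on circular measures, the map $\tau\mapsto h\tau$ is continuous from the weak-$*$ topology to $\|\cdot\|_*$. We can therefore choose $\xi_1,\dots,\xi_n\in S$, lying on distinct circles $\{e^{it}\xi_j\}$, such that the average $\tau$ of the normalized arc length measures on these circles satisfies $\|h\tau-h\sigma\|_*<\eps/2$. In particular, $\int h\,d\tau\ge\frac14$.

For large $m$, let
\[
g=\frac12\sum_{j=1}^n\ip z{\xi_j}^m,\qquad\tau_m=\frac{|g|^2\sigma}{\|g\|_{L^2}^2}.
\]
The measures $\tau_m$ are circular. Products of two different summands of $g$ are exponentially small on $S$, and $\int|\ip z\xi|^{2m}\,d\sigma=\binom{m+d-1}{d-1}^{-1}$. It follows that $\|g\|_\infty\le1$ for large $m$, that $\|g\|_{L^2}^2\lesssim nm^{1-d}$, and that
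\[
\tau_m\to\tau,\qquad|g|^2\tau_m\to2^{-d-1}\tau\qquad\text{weak-$*$ as }m\to\infty.
\]
Let $M$ be a positive integer, to be fixed below. Choose $W$ as above, of degree $Mm$, for the measure $\lambda=h|g|^2\tau_m$. Define $f=gW$ and
\[
h'\sigma=(1+\Re f)\,h\,\tau_m.
\]
For large $m$, the function $h'$ is a density, and circularity gives
\[
\int fh'\,d\sigma=\frac12\int|f|^2h\,d\tau_m\ge\frac{c_d}2\int h|g|^2\,d\tau_m\ge2^{-d-5}c_d=:c.
\]
Moreover, $\|f\|_s^2\lesssim n(Mm)^{2s}m^{1-d}$, which tends to $0$ as $m\to\infty$ because $2s<d-1$.

It remains to estimate $h'\sigma-h\sigma$. For $m>m_0$, the measure $fh\tau_m$ annihilates all polynomials. Hence
\[
\|h'\sigma-h\sigma\|_*\le\|h\tau_m-h\sigma\|_*+\tfrac12\|\overline fh\tau_m\|_*,
\]
and the first term is less than $\eps/2$ for large $m$. Let $z^\alpha\overline z^\beta$ be a monomial of $h$, and let $\varphi$ be a polynomial of multiplier norm at most $1$. Then
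\begin{align*}
\Big|\int\varphi\,z^\alpha\overline z^\beta\,\overline f\,|g|^2\,d\sigma\Big|&\le\|\varphi z^\alpha g\|_s\,\|z^\beta fg\|_{-s}\le\|z^\alpha g\|_s\,\|z^\beta fg\|_{-s}\\
&\le(2m)^s(Mm)^{-s}\|g\|_{L^2}^2 .
\end{align*}
Thus $\|\overline fh\tau_m\|_*\le C_hM^{-s}$, where $C_h$ does not depend on $m$ or $M$. We first choose $M$ with $C_hM^{-s}\le\eps$, and then take $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Starting from $h_0=1$, apply Lemma \ref{lem:step} repeatedly to obtain $h_k$ and $f_k$. We choose the parameters $\eps_k\le2^{-k-1}$ so that $\eps_k\|f_j\|_{\Mult(\cH_s)}\le2^{-k-1}c$ for all $j<k$. The masses $\int h_k\,d\sigma$ stay in $[\frac12,\frac32]$, so the construction continues. Let $\mu$ be a weak-$*$ cluster point of $(h_k\sigma)$. Then $\|\mu-h_j\sigma\|_*\le\sum_{k>j}\eps_k$. Hence $\mu$ is a positive Henkin measure, and $|\int f_j\,d\mu|\ge c/2$ for all $j$.

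A subsequence of $(f_k)$ therefore has a non-zero weak limit in $L^2(\mu)$. By Mazur's theorem, there are convex combinations $u_n$ of $\{f_k:k\ge n\}$ that converge to this limit $\mu$-almost everywhere. Choose a compact set $E$ with $\mu(E)>0$ on which $(u_n)$ converges pointwise to a function $u$ without zeros. The set $E$ is not totally null.

Let $\nu$ be a complex measure with $\cE(\nu)<\infty$, and let $\psi$ be a polynomial in $z$ and $\overline z$. We argue as in the proof of Henkin's theorem \cite[Section 9.3]{Rudin}. Choose $j=j(k)$ with $2^j\le\deg f_k<2^{j+1}$, so that $L_jf_k=f_k$. By \eqref{eq:kernel} and $|\psi(\zeta)-\psi(\eta)|\lesssim_\psi\varrho(\zeta,\eta)$,
\[
\sup_S|L_j(\psi f_k)-\psi f_k|\lesssim_\psi2^{-j/2}\to0.
\]
On the other hand,
\[
\|L_j(\psi f_k)\|_s\lesssim2^{js}\|\psi f_k\|_{L^2}\lesssim_\psi\|f_k\|_s\to0.
\]
Hence $\int\psi f_k\,d\nu\to0$. Such functions $\psi$ are dense in $L^1(|\nu|)$, so $(f_k)$, and thus also $(u_n)$, tends to zero weak-$*$ in $L^\infty(|\nu|)$. By dominated convergence, $u=0$ almost everywhere on $E$ with respect to $|\nu|$. Therefore $|\nu|(E)=0$.
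\end{proof}

\section{Proof of Theorem \ref{thm:weighted}}

We return to the full range $0<s<\frac d2$.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Suppose that $\cE_G(\nu)<\infty$. Then there are $c\in\mathbb C$ and $H\in\cH_{s-1}\otimes\ell^2$ such that
\begin{equation}\label{eq:rep}
\int p\,d\nu=c\,p(0)+\ip{G\,Rp}H_{s-1}
\end{equation}
for all polynomials $p$. Let $(p_n)$ be bounded in $\Mult(\cH_s)$ and tend to zero pointwise. By \eqref{eq:schur}, the functions $G\,Rp_n=J(p_nG)-p_nJG$ are bounded in $\cH_{s-1}\otimes\ell^2$. They tend to zero pointwise, and hence weakly. So $\nu$ is Henkin. This shows that $\Wcap_s(E)=0$ if $E$ is totally null.

Conversely, let $\Wcap_s(E)=0$. We may assume that $E$ is compact. For a polynomial $p$, let
\[
\|p\|_\sharp=\max\big(|p(0)|,\ \|Rp\|_{\Mult(\cH_s,\cH_{s-1})}\big).
\]
We claim that for each $\delta>0$, there is a polynomial $p_\delta$ with $\|p_\delta\|_\sharp\le\delta$ and $\Re p_\delta>1_E$ on $S$.

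Suppose not. The set $\{u\in C(S,\mathbb R):u>1_E\}$ is open and convex. So the Hahn--Banach theorem gives a non-zero positive measure $\nu$ on $S$ with $\Re\int p\,d\nu\le\nu(E)$ whenever $\|p\|_\sharp\le\delta$. Taking $p=\delta$ shows that $\nu(E)>0$. Moreover, $p\mapsto\int p\,d\nu$ is bounded with respect to $\|\cdot\|_\sharp$. Multiplication by the polynomial $Rp$ is a compact operator from $\cH_s$ to $\cH_{s-1}$, and the dual of the compact operators is the trace class. By the Hahn--Banach theorem, $\nu$ therefore has a representation \eqref{eq:rep} with $\|G\|_s\le1$. Thus $\cE_G(\nu)<\infty$, and after scaling $\nu$ we obtain $\Wcap_s(E)>0$. This contradiction proves the claim.

By Lemma \ref{lem:exp}, the functions $e^{-p_\delta}$, $\delta\le1$, are bounded in $A(\cH_s)$. They have modulus at most $1/e$ on $E$, and they tend to $1$ pointwise on $\bB_d$ as $\delta\to0$. By \eqref{eq:henkin}, every positive Henkin measure $\mu$ supported on $E$ satisfies $\mu(S)\le\mu(S)/e$. Hence $E$ is totally null.
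\end{proof}

\end{document}
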